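\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short derivation of cross-diffusion systems]{A short derivation of
population cross-diffusion systems from moderately interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Daus, Holzinger, and J\"ungel obtained cross-diffusion systems of
Shigesada--Kawasaki--Teramoto type as limits of moderately interacting particles,
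with a mean-square error bound for the trajectories. A short and self-contained proof
of their theorem is given. After a change of variables, the local system and all its
nonlocal approximations are solved by one contraction in a H\"older space. The
Lipschitz bound and the convergence rate needed in the particle limit follow from the
contraction inequality itself, so that no energy estimates or compactness arguments
are required. The proof uses only two derivatives of the nonlinearity, and it improves
the error bound from $\eta^{2(1-\alpha)}$ to $\eta^2$.
\end{abstract}

\maketitle


\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Chen, Daus,
Holzinger, and J\"ungel \cite{CDHJ21} on the particle approximation of the system
\begin{equation}\label{1.skt}
  \pa_t u_i = \diver(u_i\na U_i)
  + \Delta\bigg(\sigma_iu_i + u_i\sum_{j=1}^n f(a_{ij}u_j)\bigg), \quad
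  u_i(0)=\uin_i \quad\mbox{in }\R^d,\ t>0.
\end{equation}
Here, $u_1,\ldots,u_n$ are the densities of $n$ species, $\sigma_i>0$, and
$U_i(x)=-\frac12|x|^2$. Systems of this type go back to Shigesada, Kawasaki, and
Teramoto \cite{SKT79}. On the microscopic level, each species has $N$ members, whose
positions solve
\begin{equation}\label{1.pl}
\begin{aligned}
  & \d X_{k,i}^{N,\eta} = -\na U_i(X_{k,i}^{N,\eta})\d t
  + (2\sigma_i+2\beta_{k,i})^{1/2}\d W_i^k, \quad X_{k,i}^{N,\eta}(0)=\xi_i^k, \\
  & \beta_{k,i} = \sum_{j=1}^n f_\eta\bigg(\frac1N
  \sum_{\substack{\ell=1\\ (\ell,j)\neq(k,i)}}^N
  B_{ij}^\eta\big(X_{k,i}^{N,\eta}-X_{\ell,j}^{N,\eta}\big)\bigg),
  \quad i=1,\ldots,n,\ k=1,\ldots,N.
\end{aligned}
\end{equation}
The kernels $B_{ij}^\eta(x)=\eta^{-d}B_{ij}(x/\eta)$ have mass $a_{ij}$ and range
$\eta>0$, and $f_\eta$ is a truncation of $f$ whose Lipschitz constant is of order
$\eta^{-\alpha}$.

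Between \eqref{1.pl} and \eqref{1.skt} lie the nonlocal system
\begin{equation}\label{1.nonloc}
  \pa_t u_i^\eta = \diver(u_i^\eta\na U_i)
  + \Delta\big((\sigma_i+b_i^\eta)u_i^\eta\big), \quad
  b_i^\eta = \sum_{j=1}^n f(B_{ij}^\eta*u_j^\eta), \quad u_i^\eta(0)=\uin_i,
\end{equation}
and the associated processes
\begin{equation}\label{1.il}
  \d\overline X_{k,i}^\eta = -\na U_i(\overline X_{k,i}^\eta)\d t
  + \big(2\sigma_i+2b_i^\eta(t,\overline X_{k,i}^\eta)\big)^{1/2}\d W_i^k, \quad
  \overline X_{k,i}^\eta(0)=\xi_i^k.
\end{equation}
We admit the value $\eta=0$ by setting $B_{ij}^0=a_{ij}\delta_0$. Then
\eqref{1.nonloc} becomes \eqref{1.skt}, and $\widehat X_{k,i}:=\overline X_{k,i}^0$ is
the macroscopic process. According to \cite[Theorem 5]{CDHJ21}, if $f$ is small and
\begin{equation}\label{1.scaling}
  \eta^{-2(d+1+\alpha)}\le\delta\log N
\end{equation}
for a suitable $\delta>0$, then
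\begin{equation}\label{1.error}
  \sup_{k=1,\ldots,N}\E\bigg(\sum_{i=1}^n\sup_{0<t<T}
  \big|X_{k,i}^{N,\eta}(t)-\widehat X_{k,i}(t)\big|^2\bigg)\le C\eta^{2(1-\alpha)}.
\end{equation}
We prove this estimate, with $\eta^2$ on the right-hand side for small $\eta$.

Most of the work in \cite{CDHJ21} concerns the partial differential equations. The
nonlocal system is solved locally in time and continued by means of $H^s$ energy
estimates and Moser inequalities. The local system is then obtained from the
Aubin--Lions lemma, and another energy estimate bounds $u^\eta-u^0$ in $L^2$. Finally,
the laws of \eqref{1.il} are identified through an absolute continuity theorem from
Malliavin calculus and a regularized dual problem on large balls.

Our key idea is that one contraction can replace all of these steps. A change of
variables removes the drift and maps the time axis to a bounded interval. It turns
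\eqref{1.nonloc} into a fixed-point problem for a map that is a contraction in
$C^\gamma$, $0<\gamma<1$, uniformly in $\eta\ge0$. No derivative of the solution has to
be estimated. Comparing the fixed point with its own translates shows that it is
Lipschitz continuous. Comparing the fixed points for $\eta>0$ and $\eta=0$ then gives
the rate $\eta$ in the supremum norm. The linear estimate behind the contraction, run
backward in time, identifies the laws. After this, \eqref{1.error} needs only two
applications of Gronwall's lemma.

Next, we review related work and the origin of our tools. Moderate interactions were
introduced by Oelschl\"ager \cite{Oel85}. Jourdain and M\'el\'eard \cite{JoMe98} treated
a single species interacting through the diffusion coefficient; they already worked
in H\"older spaces, with $C^{2+\gamma}$ data and classical parabolic theory. The
comparison of three stochastic systems is taken from \cite{CDHJ21,JoMe98} and rests on
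the coupling method of Sznitman \cite{Szn91}. We claim no novelty for that part.

Among the later papers, Huber \cite{Hub26} studies the fluctuations of \eqref{1.pl}. He
treats $\eta=0$ and $\eta>0$ together, removes the drift from a backward equation by a
conjugation, and identifies the laws by duality, but he takes the existence of
$u^\eta$ and the estimate of $u^\eta-u^0$ from \cite{CDHJ21}. Li, Chen, and Zhang
\cite{LCZ23} reach an algebraic scaling for particles that interact through the drift,
assuming the corresponding PDE estimates. Relative entropy estimates for a
multi-species model can be found in \cite{LYZ26}, and an approximation by repulsive
random walks in \cite{BMM21}. We are not aware of a proof of \eqref{1.error} other than
the original one.

Small solutions to cross-diffusion systems on the torus were constructed from the
maximal $L^p$ regularity of the heat equation by Desvillettes and Moussa \cite{DeMo24},
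using a priori estimates and compactness. Our change of variables is the classical one
between Fokker--Planck and heat equations. Gaining regularity from translation
invariance is an elementary form of Angenent's parameter trick \cite{Ang90}. The
argument in Section \ref{sec.link} adapts the perturbation method of Stroock and
Varadhan \cite{StVa79}, in a form close to that of Bass and Perkins \cite{BaPe09}.

Section \ref{sec.main} contains the assumptions and the results. Systems \eqref{1.skt}
and \eqref{1.nonloc} are solved in Section \ref{sec.pde}, their solutions are identified
as probability densities in Section \ref{sec.link}, and the error estimate is shown in
Section \ref{sec.conv}. The heat kernel estimate that we use is proved in the appendix.


\section{Assumptions and main results}\label{sec.main}

The following hypotheses are in force throughout the paper.

\begin{enumerate}[({A}1)]
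\item \textbf{Data:} $\sigma_{\rm min}:=\min_i\sigma_i>0$ and
$\uin\in H^s(\R^d;\R^n)$ with $s>d/2+1$. For each $i$, the random variables
$\xi_i^1,\ldots,\xi_i^N$ are independent and square-integrable, with density $\uin_i$.
The $d$-dimensional Brownian motions $W_i^k$ are independent of each other and of the
initial positions.
\item \textbf{Environmental potential:} $U_i(x)=-\frac12|x|^2$ for all $i$.
\item \textbf{Interaction potential:} $B_{ij}\in C_0^\infty(\R^d)$ vanishes outside the
unit ball, and $a_{ij}=\int_{\R^d}B_{ij}\d x$.
\item \textbf{Nonlinearity:} $f\in C^2(\R;[0,\infty))$. The function
$f_\eta:\R\to[0,\infty)$ agrees with $f$ on $[-a_\eta,a_\eta]$, where
$0<a_\eta\to\infty$ as $\eta\to0$, and its Lipschitz constant is at most
$L\eta^{-\alpha}$ for some fixed $L>0$ and $\alpha\in[0,1)$.
\end{enumerate}

\begin{remark}[Discussion]\rm
These are the hypotheses of \cite{CDHJ21}, slightly relaxed. There, the kernels are
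radial, $f$ and $f_\eta$ have $s+1>2$ derivatives, and $L=1$ unless $f$ is globally
Lipschitz continuous. Our change of variables uses (A2), and we do not treat the
perturbed potentials mentioned in \cite[Remark 1]{CDHJ21}.
\qed
\end{remark}

Some notation is needed. Fix $0<\gamma<\min\{1,s-d/2-1\}$ and set, for
$p\in\{1,\infty\}$,
$$
  \|g\|_{\gamma,p} = \|g\|_{L^p(\R^d)}
  + \sup_{h\neq0}|h|^{-\gamma}\|g(\cdot+h)-g\|_{L^p(\R^d)}, \quad
  \|g\|_\gamma = \|g\|_{\gamma,\infty}.
$$
Thus, $\|\cdot\|_\gamma$ is the usual H\"older norm; the case $p=1$ is needed only for
test functions in Section \ref{sec.link}. Splitting the increment of a product gives
\begin{equation}\label{2.prod}
  \|g\widetilde g\|_{\gamma,p}\le\|g\|_\gamma\|\widetilde g\|_{\gamma,p}.
\end{equation}
Let $C_s$ be the constant of the embedding $H^s(\R^d)\hookrightarrow L^\infty(\R^d)$.
Because of $H^s(\R^d)\hookrightarrow C^{1,\gamma}(\R^d)$, there is $C_s'\ge C_s$ such
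that, with $M=C_s\|\uin\|_{H^s(\R^d)}$ and $R=C_s'\|\uin\|_{H^s(\R^d)}$,
\begin{equation}\label{2.emb}
  |g|\le M, \quad \|g\|_\gamma\le R, \quad \|g(\cdot+h)-g\|_\gamma\le R|h|
  \quad\mbox{whenever }\|g\|_{H^s(\R^d)}\le\|\uin\|_{H^s(\R^d)}.
\end{equation}
As in \cite{CDHJ21}, we put $A=\max_{i,j}\|B_{ij}\|_{L^1(\R^d)}$ and $I=[-2AM,2AM]$.
Our smallness condition reads as
\begin{equation}\label{2.small}
  |f'|,\,|f''|\le\eps\quad\mbox{on }I, \qquad
  \theta := 2nAR(1+2AR)\eps\le\frac{M}{4KR},
\end{equation}
where $K=K(d,\gamma,\sigma_{\rm min})\ge1$ is the constant of Lemma \ref{lem.heat}. In
particular, $\theta\le K\theta\le\frac14$. The ratio $M/R$ does not depend on $\uin$.
Hence, \eqref{2.small} holds if $\|f\|_{C^{s+1}(I)}$ is small in terms of $\uin$, which
is the condition of \cite{CDHJ21}. It also holds for any fixed $f$ if
$\|\uin\|_{H^s(\R^d)}$ is small. No time horizon enters.

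We begin with the cross-diffusion systems.

\begin{theorem}[Local and nonlocal systems]\label{thm.pde}
Let \eqref{2.small} hold and let $\eta\ge0$. Then \eqref{1.nonloc} has exactly one
continuous distributional solution on $[0,\infty)\times\R^d$ such that
\begin{equation}\label{2.class}
  |u_i^\eta|\le\tfrac32M, \quad \|u_i^\eta(t)\|_\gamma\le\tfrac32R
  \quad\mbox{for }t\ge0,\ i=1,\ldots,n.
\end{equation}
Its diffusion coefficients satisfy, for all $t\ge0$ and $x$, $x'\in\R^d$,
\begin{equation}\label{2.b}
  |b_i^\eta-nf(0)|\le1, \quad |b_i^\eta(t,x)-b_i^\eta(t,x')|\le|x-x'|, \quad
  |b_i^\eta-b_i^0|\le\eta.
\end{equation}
\end{theorem}

The solution to \eqref{1.skt} used in \cite{CDHJ21} obeys
$\|u(t)\|_{H^s(\R^d)}\le\|\uin\|_{H^s(\R^d)}$. By \eqref{2.emb}, any such solution
satisfies \eqref{2.class}. It is also continuous, being equicontinuous in $x$ and, by
the equation, weakly continuous in $t$. It therefore equals $u^0$, and our process
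$\widehat X_{k,i}$ is that of \cite{CDHJ21}. We neither need nor reprove the $H^s$ bound.

Recall that a stochastic differential equation with a square-integrable initial value
has a unique strong solution if its coefficients are continuous and, uniformly in time,
Lipschitz continuous and of linear growth in space
\cite[Chapter 5, Theorems 2.5 and 2.9]{KaSh91}. Since $z\mapsto(2\sigma_i+2z)^{1/2}$ is
Lipschitz continuous on $[0,\infty)$, this applies to \eqref{1.pl} and, by
\eqref{2.b}, to \eqref{1.il}.

\begin{proposition}[Identification of the laws]\label{prop.law}
Let \eqref{2.small} hold and let $\eta\ge0$. For every $t\ge0$, the random variable
$\overline X_{k,i}^\eta(t)$ has the density $u_i^\eta(t)$.
\end{proposition}

We can now state the main result.

\begin{theorem}[Error estimate]\label{thm.conv}
Let \eqref{2.small} hold, let $T>0$, and set $c=2de^{2T}/\sigma_{\rm min}$. There is
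$\delta>0$, depending only on $n$, $\sigma_{\rm min}$, $T$ and the fixed data $d$, $L$,
$B_{ij}$, such that for all $N$ and $\eta>0$ satisfying \eqref{1.scaling} and
$a_\eta\ge2AM$,
$$
  \sup_{k=1,\ldots,N}\E\bigg(\sum_{i=1}^n\sup_{0<t<T}
  \big|X_{k,i}^{N,\eta}(t)-\widehat X_{k,i}(t)\big|^2\bigg)\le 2ne^{2cT}\eta^2.
$$
\end{theorem}

The condition $a_\eta\ge2AM$ says that $f_\eta=f$ on $I$. It holds for small $\eta$ and
is also imposed in \cite[Theorems 2 and 3]{CDHJ21}. Since
$\eta^2\le\eta^{2(1-\alpha)}$ for $\eta\le1$, Theorem \ref{thm.conv} implies
\eqref{1.error}. For values of $\eta$ that are not small, \eqref{1.error} is trivial;
see Remark \ref{rem.large}.


\section{Proof of Theorem \ref{thm.pde}}\label{sec.pde}

Let $E$ be the Banach space of continuous functions $g$ on $[0,\frac12]\times\R^d$ for
which $\|g\|_\gamma:=\sup_\tau\|g(\tau)\|_\gamma$ is finite. We define
$\|g\|_{\gamma,1}$ in the same way, and we take the maximum over the components for
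vector-valued functions. The proof consists of four steps.

{\em Step 1: Removal of the drift.} We introduce the variables
$$
  \tau=\tfrac12(1-e^{-2t})\in[0,\tfrac12), \quad \lambda=e^{-t}=\sqrt{1-2\tau}, \quad
  y=\lambda x, \quad u_i^\eta(t,x)=\lambda^dw_i(\tau,y).
$$
Then $\pa_tu_i^\eta+\diver(xu_i^\eta)=\lambda^{d+2}\pa_\tau w_i$ and
$\Delta_x=\lambda^2\Delta_y$. Moreover, for $\eta\ge0$,
\begin{equation}\label{3.b}
  b_i^\eta(t,x)=nf(0)+F_i^\eta(w)(\tau,\lambda x),
\end{equation}
where
$$
  F_i^\eta(v)=\sum_{j=1}^n\big(f(\cB_{ij}^\eta v_j)-f(0)\big), \quad
  \cB_{ij}^\eta g(\tau,y)=\lambda^d\int_{\R^d}B_{ij}(z)g(\tau,y-\lambda\eta z)\d z.
$$
With $\widetilde\sigma_i=\sigma_i+nf(0)$, system \eqref{1.nonloc} thus becomes
$$
  \pa_\tau w_i=\widetilde\sigma_i\Delta w_i+\Delta\big(w_iF_i^\eta(w)\big), \quad
  w_i(0)=\uin_i.
$$
Let $P_\tau^i=\exp(\tau\widetilde\sigma_i\Delta)$ be the heat semigroup. By Duhamel's
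principle and the uniqueness of bounded solutions to the heat equation, $w\in E^n$ is a
distributional solution if and only if
\begin{equation}\label{3.fix}
  w=P\uin+\Psi^\eta(w),
\end{equation}
where $(P\uin)_i(\tau)=P_\tau^i\uin_i$ and
$$
  \Psi_i^\eta(v)=\cK_i\big(v_iF_i^\eta(v)\big), \quad
  \cK_ig(\tau)=\int_0^\tau\Delta P^i_{\tau-r}g(r)\d r.
$$
Lemma \ref{lem.heat} shows that $\cK_i$ maps $E$ into itself with norm at most $K$.

{\em Step 2: The contraction.} Consider the closed set
$$
  \cS=\big\{v\in E^n:\ |v_i|\le2M\mbox{ for all }i,\ \|v\|_\gamma\le2R\big\}.
$$
The operator $\cB_{ij}^\eta$ is a superposition of translations with total weight at
most $A$. Hence, for $v\in\cS$, the function $\cB_{ij}^\eta v_j$ has values in $I$ and
norm at most $2AR$. If $g$ and $\widetilde g$ are two such functions, then
$$
  f(g)-f(\widetilde g)=(g-\widetilde g)\int_0^1f'\big(rg+(1-r)\widetilde g\big)\d r,
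$$
and by \eqref{2.small}, the integral has norm at most $\eps(1+2AR)$. Set
$\kappa=n\eps(1+2AR)$, so that $\theta=2AR\kappa$. It follows from \eqref{2.prod} that,
for $v$, $\widetilde v\in\cS$ and $\eta$, $\widetilde\eta\ge0$,
\begin{equation}\label{3.F}
  \|F^\eta(v)-F^{\widetilde\eta}(\widetilde v)\|_\gamma
  \le\kappa\max_{i,j}\|\cB_{ij}^\eta v_j-\cB_{ij}^{\widetilde\eta}\widetilde v_j\|_\gamma,
  \qquad \|F^\eta(v)\|_\gamma\le\theta,
\end{equation}
the second inequality being the case $\widetilde v=0$ of the first. Consequently,
$\|\Psi^\eta(v)\|_\gamma\le2KR\theta\le M/2$ and
\begin{equation}\label{3.contr}
  \|\Psi^\eta(v)-\Psi^\eta(\widetilde v)\|_\gamma
  \le K(\theta+2R\kappa A)\|v-\widetilde v\|_\gamma
  = 2K\theta\|v-\widetilde v\|_\gamma\le\tfrac12\|v-\widetilde v\|_\gamma.
\end{equation}
The heat semigroup does not increase the bounds in \eqref{2.emb}, and $M\le R$. So the
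right-hand side of \eqref{3.fix} is a contraction of $\cS$, and its fixed point $w^\eta$
satisfies $|w_i^\eta|\le\frac32M$ and $\|w^\eta\|_\gamma\le\frac32R$. As $\lambda\le1$,
the corresponding solution $u^\eta$ satisfies \eqref{2.class}.

{\em Step 3: Lipschitz bound and convergence rate.} Spatial translations preserve $\cS$
and commute with $P$, $F^\eta$, and $\Psi^\eta$. We subtract \eqref{3.fix} from its
translate and use \eqref{2.emb} and \eqref{3.contr}:
$$
  \|w^\eta(\cdot+h)-w^\eta\|_\gamma\le R|h|+\tfrac12\|w^\eta(\cdot+h)-w^\eta\|_\gamma.
$$
This gives
\begin{equation}\label{3.lip}
  \|w^\eta(\cdot+h)-w^\eta\|_\gamma\le2R|h|.
\end{equation}
Since $B_{ij}$ vanishes outside the unit ball, we infer that
$\|\cB_{ij}^\eta w_j^0-\cB_{ij}^0w_j^0\|_\gamma\le2AR\eta$, and \eqref{3.F} yields
$\|F^\eta(w^0)-F^0(w^0)\|_\gamma\le\theta\eta$. Next, we subtract equations
\eqref{3.fix} for $w^\eta$ and $w^0$:
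$$
  \|w^\eta-w^0\|_\gamma
  \le\|\Psi^\eta(w^\eta)-\Psi^\eta(w^0)\|_\gamma+\|\Psi^\eta(w^0)-\Psi^0(w^0)\|_\gamma
  \le\tfrac12\|w^\eta-w^0\|_\gamma+2KR\theta\eta.
$$
Thus, $\|w^\eta-w^0\|_\gamma\le R\eta$. Inserting this bound and \eqref{3.lip} into
\eqref{3.F}, we arrive at
$$
  \|F^\eta(w^\eta)-F^0(w^0)\|_\gamma\le\kappa AR\eta+\theta\eta\le\eta, \quad
  \|F^\eta(w^\eta)(\cdot+h)-F^\eta(w^\eta)\|_\gamma\le\theta|h|.
$$
Together with $\|F^\eta(w^\eta)\|_\gamma\le\theta\le1$ and \eqref{3.b}, this proves
\eqref{2.b}.

{\em Step 4: Uniqueness.} Take two solutions that satisfy \eqref{2.class} and agree at
$t=0$, and define $t_1$ by $e^{(d+1)t_1}=\frac43$. For $t\le t_1$, passing from $u$ to
$w$ enlarges the bounds \eqref{2.class} at most by the factor
$\lambda^{-d-\gamma}\le\frac43$. On the corresponding $\tau$-interval, both rescaled
solutions therefore obey the bounds defining $\cS$ and solve \eqref{3.fix}. Estimate
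\eqref{3.contr} holds on this shorter interval as well, so the solutions agree for
$t\le t_1$. System \eqref{1.nonloc} is autonomous, and the common initial value cancels
in this argument. We can thus repeat it on $[t_1,2t_1]$, and so on.
\qed


\section{Links between the processes and the PDE solutions}\label{sec.link}

We prove Proposition \ref{prop.law}. Fix $\eta$, $k$, $i$, and write $w=w_i^\eta$,
$F=F_i^\eta(w^\eta)$, $P_\tau=P_\tau^i$. Let $\mu_\tau$ be the law of
$Y(\tau)=e^{-t}\overline X_{k,i}^\eta(t)$, where $\tau=\frac12(1-e^{-2t})$. The claim is
that the signed measure $\nu_\tau=\mu_\tau-w(\tau)\d y$ vanishes.

By \eqref{1.il} and \eqref{3.b}, $Y$ is a continuous martingale with quadratic variation
$2(\widetilde\sigma_i+F(\tau,Y))\,\mathrm{Id}\,\d\tau$. Let $\phi$ be a function with
finite norms $\|\phi\|_\gamma$ and $\|\phi\|_{\gamma,1}$. We apply It\^o's formula to
$r\mapsto(P_{\tau-r}\phi)(Y(r))$ on $[0,\tau']$, take the expectation, and let
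$\tau'\uparrow\tau$, which is allowed by \eqref{A.1}. This gives
$$
  \langle\mu_\tau,\phi\rangle=\langle\uin_i,P_\tau\phi\rangle
  +\int_0^\tau\langle\mu_r,F(r)\Delta P_{\tau-r}\phi\rangle\d r.
$$
Testing \eqref{3.fix} with $\phi$ and using the symmetry of the heat kernel, we find the
same identity for $w$. Hence,
\begin{equation}\label{4.nu}
  \langle\nu_\tau,\phi\rangle
  =\int_0^\tau\langle\nu_r,F(r)\Delta P_{\tau-r}\phi\rangle\d r.
\end{equation}

Let $\cT$ be the set of all $\psi\in E$ with $\|\psi\|_\gamma\le1$ and
$\|\psi\|_{\gamma,1}\le1$, and define
$$
  m=\sup_{\psi\in\cT}\int_0^{1/2}\langle\nu_\tau,\psi(\tau)\rangle\d\tau.
$$
This number is finite, since $\mu_\tau$ is a probability measure and $w$ is bounded. We
choose $\phi=\psi(\tau)$ in \eqref{4.nu} and integrate over $\tau$. Estimate
\eqref{A.1}, with $p=\infty$ for $\mu$ and $p=1$ for $w$, justifies Fubini's theorem:
$$
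  \int_0^{1/2}\langle\nu_\tau,\psi(\tau)\rangle\d\tau
  =\int_0^{1/2}\langle\nu_r,F(r)\cK^*\psi(r)\rangle\d r, \quad
  \cK^*\psi(r):=\int_r^{1/2}\Delta P_{\tau-r}\psi(\tau)\d\tau.
$$
The operator $\cK^*$ is $\cK_i$ with time reversed. Therefore, Lemma \ref{lem.heat},
\eqref{2.prod}, and \eqref{3.F} give $\|F\cK^*\psi\|_{\gamma,p}\le K\theta\le\frac14$ for
$p=1$ and $p=\infty$. This means that $4F\cK^*\psi\in\cT$, so $m\le m/4$ and $m=0$. The
set $\cT$ is symmetric and contains a nonzero multiple of every smooth function with
compact support. Since $\nu_\tau$ is weakly continuous in $\tau$, we conclude that
$\nu_\tau=0$ for all $\tau<\frac12$.
\qed


\section{Proof of Theorem \ref{thm.conv}}\label{sec.conv}

We compare $\overline X_{k,i}^\eta$ first with $X_{k,i}^{N,\eta}$ and then with
$\widehat X_{k,i}$. Both comparisons use one inequality. Let $X$ and $\widetilde X$ have
the same initial value and solve $\d X=X\d t+(2\sigma_i+2\beta)^{1/2}\d W$, with bounded
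continuous adapted processes $\beta\ge0$ and $\widetilde\beta\ge0$, respectively. Then
$$
  (X-\widetilde X)(t)=e^t\int_0^te^{-r}\big((2\sigma_i+2\beta)^{1/2}
  -(2\sigma_i+2\widetilde\beta)^{1/2}\big)\d W(r).
$$
The square roots differ by at most $(2\sigma_i)^{-1/2}|\beta-\widetilde\beta|$, so Doob's
inequality and It\^o's isometry imply that
\begin{equation}\label{5.coup}
  \E\sup_{r\le t}|X(r)-\widetilde X(r)|^2
  \le c\int_0^t\E|\beta-\widetilde\beta|^2\d r, \quad t\le T.
\end{equation}
In particular, the left-hand side is finite.

\begin{lemma}\label{lem.conv1}
There is $\delta>0$ as in Theorem \ref{thm.conv} such that \eqref{1.scaling} and
$a_\eta\ge2AM$ imply
$\E\sup_{t\le T}|X_{k,i}^{N,\eta}(t)-\overline X_{k,i}^\eta(t)|^2\le\eta^2$
for all $k$ and $i$.
\end{lemma}

\begin{proof}
The constants $C$ and $C_1$ below depend only on $d$, $n$, $L$, and $B_{ij}$. Set
\begin{align*}
  & D_{k,i}=|X_{k,i}^{N,\eta}-\overline X_{k,i}^\eta|, \quad
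  S(t)=\max_{k,i}\E\sup_{r\le t}D_{k,i}(r)^2, \\
  & \Gamma_{ij}(t)=\sup_{x\in\R^d}\bigg|\frac1N\sum_{\ell=1}^N
  B_{ij}^\eta\big(x-\overline X_{\ell,j}^\eta(t)\big)-B_{ij}^\eta*u_j^\eta(t,x)\bigg|.
\end{align*}
For fixed $j$, the random variables $\overline X_{\ell,j}^\eta(t)$ are independent and,
by Proposition \ref{prop.law}, have the density $u_j^\eta(t)$. The difference
$Z_j(\zeta)$ of the Fourier transforms of their empirical measure and of $u_j^\eta(t)$ is
thus an average of $N$ independent centered variables of variance at most one, and
$\E|Z_j(\zeta)|^2\le1/N$. Fourier inversion and Minkowski's inequality give
$$
  \Gamma_{ij}\le\int_{\R^d}|\widehat B_{ij}(\eta\zeta)|\,|Z_j(\zeta)|\d\zeta, \quad
  \E\Gamma_{ij}^2\le\frac{C}{N\eta^{2d}}.
$$

By \eqref{2.class}, the function $B_{ij}^\eta*u_j^\eta$ has values in $I$, so we may
replace $f$ by $f_\eta$ in $b_i^\eta$. In $\beta_{k,i}$, we add the missing term
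$(\ell,j)=(k,i)$ and then replace each particle by its counterpart from \eqref{1.il}.
As $|B_{ij}^\eta|\le C\eta^{-d}$ and $|\na B_{ij}^\eta|\le C\eta^{-d-1}$, this leads to
$$
  |\beta_{k,i}-b_i^\eta(t,\overline X_{k,i}^\eta)|
  \le\frac{C}{\eta^\alpha}\sum_{j=1}^n\bigg(\frac{1}{N\eta^d}
  +\frac{1}{N\eta^{d+1}}\sum_{\ell=1}^N(D_{k,i}+D_{\ell,j})+\Gamma_{ij}\bigg).
$$
We square, take the expectation, and insert the result into \eqref{5.coup}:
$$
  S(t)\le cC_1\eta^{-2(d+1+\alpha)}\int_0^t\bigg(S(r)+\frac{\eta^2}{N}\bigg)\d r.
$$
With $\delta=1/(cC_1T)$, Gronwall's lemma and \eqref{1.scaling} show that
$S(T)\le\eta^2N^{-1}e^{\log N}=\eta^2$.
\end{proof}

\begin{lemma}\label{lem.conv2}
For all $k$, $i$, and $\eta>0$, it holds that
$\E\sup_{t\le T}|\overline X_{k,i}^\eta(t)-\widehat X_{k,i}(t)|^2\le(e^{2cT}-1)\eta^2$.
\end{lemma}

\begin{proof}
Estimates \eqref{2.b} give $|b_i^\eta(t,x)-b_i^0(t,x')|\le\eta+|x-x'|$. By
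\eqref{5.coup}, the function
$G(t)=\E\sup_{r\le t}|\overline X_{k,i}^\eta(r)-\widehat X_{k,i}(r)|^2$ satisfies
$G(t)\le2c\int_0^t(\eta^2+G(r))\d r$, and Gronwall's lemma applies.
\end{proof}

We combine Lemmas \ref{lem.conv1} and \ref{lem.conv2} by means of
$|a+b|^2\le2|a|^2+2|b|^2$ and sum over $i=1,\ldots,n$. This proves Theorem
\ref{thm.conv}.

\begin{remark}[Values of $\eta$ that are not small]\label{rem.large}\rm
Choose $\eta_0\in(0,1]$ such that $a_\eta\ge2AM$ for $\eta\le\eta_0$. In this range,
\eqref{1.error} follows from Theorem \ref{thm.conv}. For $\eta>\eta_0$, we have
$|\beta_{k,i}-nf(0)|\le C\eta_0^{-d-\alpha}$ and $|b_i^0-nf(0)|\le1$. Then
\eqref{5.coup} bounds the error by a constant, and \eqref{1.error} holds after enlarging
$C$ in terms of $\eta_0$.
\qed
\end{remark}


\begin{appendix}
\section{An auxiliary result}

The following Schauder-type estimate is classical. We include its proof, which is the
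same for both values of $p$.

\begin{lemma}[Heat kernel estimate]\label{lem.heat}
There is $K=K(d,\gamma,\sigma_{\rm min})\ge1$ with the following property. Let
$\sigma\ge\sigma_{\rm min}$, $P_r=\exp(r\sigma\Delta)$, and $p\in\{1,\infty\}$. Then
\begin{equation}\label{A.1}
  \|\Delta P_r\phi\|_{L^p(\R^d)}\le Kr^{\gamma/2-1}\|\phi\|_{\gamma,p}
  \quad\mbox{for }r>0.
\end{equation}
Moreover, for $g\in E$, the function $\cK g(\tau)=\int_0^\tau\Delta P_rg(\tau-r)\d r$
belongs to $E$ and satisfies $\|\cK g\|_{\gamma,p}\le K\|g\|_{\gamma,p}$.
\end{lemma}

\begin{proof}
Let $H_r$ be the Gaussian kernel of $e^{r\Delta}$ and let $m\in\{0,1\}$. The function
$\na^m\Delta H_r$ has mean zero, and by scaling,
$\int_{\R^d}|\na^m\Delta H_r(z)||z|^\gamma\d z=Cr^{(\gamma-m)/2-1}$. Hence,
$$
  \|\na^m\Delta P_r\phi\|_{L^p(\R^d)}
  \le\int_{\R^d}|\na^m\Delta H_{\sigma r}(z)|\,\|\phi(\cdot-z)-\phi\|_{L^p(\R^d)}\d z
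  \le Cr^{(\gamma-m)/2-1}\|\phi\|_{\gamma,p}.
$$
The case $m=0$ is \eqref{A.1}. Its right-hand side is integrable over $(0,\frac12)$,
which bounds $\|\cK g(\tau)\|_{L^p(\R^d)}$ and, by dominated convergence, shows that
$\cK g$ is continuous. For the increments, we use $m=0$ if $r<|h|^2$ and $m=1$ otherwise:
\begin{align*}
  \|\cK g(\tau,\cdot+h)-\cK g(\tau)\|_{L^p(\R^d)}
  &\le C\|g\|_{\gamma,p}\bigg(\int_0^{|h|^2}r^{\gamma/2-1}\d r
  +|h|\int_{|h|^2}^\infty r^{(\gamma-3)/2}\d r\bigg) \\
  &=C\bigg(\frac2\gamma+\frac{2}{1-\gamma}\bigg)|h|^\gamma\|g\|_{\gamma,p}. \qedhere
\end{align*}
\end{proof}

\end{appendix}


\end{document}
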